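\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gb}{\bar g}
\newcommand{\gh}{\hat g}
\newcommand{\ub}{\bar u}
\newcommand{\kb}{\bar\kappa}
\newcommand{\rhom}{\rho_{\mathrm m}}
\newcommand{\Dm}{\mathbf D}
\newcommand{\pT}{\partial_T}
\newcommand{\mm}{\mathsf m}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rbb}{\mathbb R}

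\begin{document}

\title[Barotropic fluids in linearly expanding cosmologies]{The Stability
Threshold for Barotropic Fluids in Linearly Expanding Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Einstein--Euler equations without cosmological constant over a
closed hyperbolic manifold of dimension $n\geq3$, for a general class of
barotropic equations of state $p(\rho)$. We prove that the expanding FLRW
solutions are future asymptotically stable if $p'(0)<1/n$, and that for convex
$p$ this condition is also necessary. This extends a theorem of Fajman, Ofner,
Oliynyk and Wyatt for $n=3$ and $p=K\rho$, $0<K<1/3$, and it covers polytropes of
every index. The estimates are uniform as the speed of sound tends to zero. They
allow density contrasts of any size, provided the product of the speed of sound
and $\nabla\ln\rho$ is small. The expansion-normalised density follows a
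nonlinear diffusion equation for all time. It homogenises if
$\int_0p'(\rho)\rho^{-1}d\rho$ diverges, while inhomogeneities can freeze in if
this integral converges.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Einstein--Euler system}
A self-gravitating perfect fluid in a spacetime of dimension $n+1\geq4$ obeys
\begin{equation}\label{EE}
\Ric[\gb]-\tfrac12\mathrm R[\gb]\,\gb=\mathsf T,\qquad
\Div_{\gb}\mathsf T=0,\qquad
\mathsf T=(\rho+p)\,\ub^\flat\otimes\ub^\flat+p\,\gb .
\end{equation}
Here $\ub$ is the future-directed unit velocity and $\rho>0$ is the energy
density. The pressure is a smooth function $p=p(\rho)$ on an interval
$(0,\rho_+)$, with $p(0+)=0$ and $0<p'\leq1$. The speed of sound is $\sqrt{p'}$.

Let $(M,\gamma)$ be a closed connected $n$-manifold with
$\Ric[\gamma]=-(n-1)\gamma$. The \emph{expanding FLRW solutions} over $(M,\gamma)$
are given by $\gb=-dt^2+a(t)^2\gamma$, $\ub=\partial_t$ and $\rho=\rho(t)$, where
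\begin{equation}\label{Friedman}
\dot a=\Big(1+\frac{2\rho a^2}{n(n-1)}\Big)^{1/2},\qquad
\dot\rho=-n\frac{\dot a}{a}(\rho+p).
\end{equation}
At late times they expand linearly and approach the vacuum \emph{Milne model}
$-dt^2+t^2\gamma$. We ask for which equations of state they are stable, how
inhomogeneous the fluid may be, and what becomes of the inhomogeneities.

\subsection{Previous work}
Without expansion, small perturbations of a constant fluid state can form shocks
\cite{Chr}. A positive cosmological constant prevents this. For $p=K\rho$ with
$0\leq K<1/3$ see \cite{RS,Sp12,HS}, and for nonlinear equations of state see
\cite{LW}. All results recalled in this subsection, other than \cite{AM}, concern
$n=3$.

\subsubsection{Linear expansion}
On a prescribed, spatially flat background with $a(t)=t$, Speck \cite{Sp13} proved
stability for dust and shock formation for $K=1/3$. Irrotational fluids with
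$0<K<1/3$ were shown to be stable in \cite{FOW}. For the Einstein equations, the
Milne model is stable in vacuum by Andersson and Moncrief \cite{AM}, and in the
presence of dust by Fajman, Ofner and Wyatt \cite{FOfW}.

The work closest to ours is that of Fajman, Ofner, Oliynyk and Wyatt \cite{FOOW}.
They proved future stability of the solutions \eqref{Friedman} under \eqref{EE}
for $p=K\rho$ with $K\in(0,1/3)$ fixed. Their energies contain the factor $K^{-1}$,
and their bootstrap keeps the logarithm of the rescaled density close to a
constant. So their argument applies neither to a speed of sound that decays as the
fluid dilutes, nor to large density contrasts. It also leaves open whether $K<1/3$
is necessary for the coupled system.

\subsubsection{Decelerated expansion}
On prescribed backgrounds with $a(t)=t^\alpha$, $\alpha<1$, the threshold for
linear equations of state has been located in \cite{FOOW25,OO}. For the coupled
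system on $\mathbb T^3$, Bernhardt, Fajman and Wyatt \cite{BFW} recently proved
stability and homogenisation for the polytropes $p=C\rho^{1+\theta}$ with
$0<\theta<1/3$. They conjecture instability for $\theta>1/3$. We know of no earlier
nonlinear stability theorem for \eqref{Friedman} with a nonlinear equation of
state.

\medskip
\textit{Notation:} Greek indices run from $0$ to $n$ and Latin indices from $1$ to
$n$. The operators $\nabla$, $\Div$ and $\Delta$, and all integrals over $M$, refer
to $\gamma$. We use $\gamma$ to identify vector fields and one-forms on $M$.

\subsection{Results and methods}
We impose one mild condition on $p$ near $\rho=0$, called \emph{regularity at
vacuum} (Definition \ref{def:eos}). It holds for all linear and all polytropic
laws, and it implies that $p'(0):=\lim_{\rho\to0}p'(\rho)$ exists. The space
$(M,\gamma)$ is assumed to be \emph{strictly stable} (Definition \ref{def:milne}).
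This is automatic if $n=3$, and it holds for hyperbolic manifolds of any dimension.

Our first result identifies the threshold. Asymptotic stability means that all
rescaled perturbations stay small, and that those of the metric and the velocity
tend to zero; see Definition \ref{def:stab}.

\begin{thm}\label{thm:intro1}
Let $p$ be regular at vacuum. As a solution of \eqref{EE}, every expanding FLRW
solution over $(M,\gamma)$ is
\begin{enumerate}[\upshape(a)]
\item future asymptotically stable if $p'(0)<1/n$, and the perturbed spacetimes are
then future causally geodesically complete;
\item not future asymptotically stable if $p'(\rho)\geq1/n$ for all small $\rho$;
\item not future stable if $p'(0)>1/n$.
\end{enumerate}
In particular, if $p$ is convex near $0$, asymptotic stability holds if and only if
$p'(0)<1/n$.
\end{thm}

Part (a) is a special case of a global existence theorem for data that need not be
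close to any homogeneous fluid state. Here is a rough version. The precise
statement is Theorem \ref{thm:main}.

\begin{thm}\label{thm:intro2}
Let $p$ be regular at vacuum with $p'(0)<1/n$, and let $R>0$ be arbitrary. Consider
data near the Milne geometry, with low density and small velocity, for which
$\nabla\ln\rho$ has size at most $R$ and $\sqrt{p'}\,\nabla\ln\rho$ is small. Then
the development is future complete and converges to the Milne model. The rescaled
particle density stays close, for all time, to the solution of a nonlinear
diffusion equation. It tends to a constant if $\int_0p'(\rho)\rho^{-1}d\rho=\infty$.
If this integral is finite and the density is low enough, it tends to a limit close
to its initial profile.
\end{thm}

If $p'(0)=0$, every smooth positive density profile is admitted once it is
multiplied by a small enough constant (Remark \ref{rem:data}). The proofs have four
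ingredients.

\subsubsection{Fluid estimates that are uniform in the speed of sound}
Let $T$ be logarithmic time, $e^\zeta$ the rescaled particle density, $v$ the
velocity and $\kappa=p'(\rho)$. To leading order the Euler equations read
\[
(\pT+\nabla_v)\zeta+\Div v=0,\qquad
(\pT+\nabla_v)v+(1-n\kappa)v+\kappa\nabla\zeta=0 .
\]
The density is dissipated only at the rate $\kappa$. This rate may tend to zero,
and we assume nothing about its integrability. The cubic term
$\|v\|\|\nabla\zeta\|^2$ then cannot be absorbed by the quadratic dissipation. We
handle it by adding a lower order norm of $v$, \emph{not squared}, to the square
root or the logarithm of the energy. The energy contains a cross term of the kind
familiar from \cite{SK}, and used for cosmological fluids in \cite{FOOW25,BFW}. We
commute with the Hodge Laplacian, so the curvature corrections of \cite{FOOW} are
not needed.

\subsubsection{Large density contrasts}
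Damped Euler flows are well known to relax to diffusion equations
\cite{MM,JR,CG}. Peng \cite{Peng} used this to construct large smooth solutions of
the damped isothermal Euler equations. We use the same principle. The fluid is
compared with a diffusion equation, which is controlled by the De Giorgi--Nash
theorem, for as long as the density contrast may be large.

\subsubsection{The Einstein equations}
We use a wave gauge with source, in the tradition of \cite{Rin,RS,BFW}. The source
is chosen so that the equations linearised at the Milne model decouple. Uniform
estimates control one derivative fewer of the density than of the velocity, as
happens for dust. For dust, the resulting loss is repaired in \cite{HS,FOfW} by
commuting with the material derivative and applying an elliptic estimate; see also
\cite{BFW}. We rely on the same good behaviour of the material derivative, but use
it as a \emph{multiplier}. This removes the elliptic step.

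\subsubsection{Instability}
The growth of rotational modes for $K>1/3$ is classical in linear theory
\cite{Lif}. We obtain a nonlinear statement from the conservation of helicity
\cite{Bek} and of its analogues in higher dimensions.

\subsection{Conclusions}
Near the Milne model, stability is governed by the speed of sound at zero density,
and homogenisation by the integral $\int_0p'(\rho)\rho^{-1}d\rho$. In particular
every polytrope is stable, although it need not homogenise. This differs from the
picture proposed in \cite{BFW} for the torus.

The results have the following limits. When $p'(0)=1/n$, part (b) shows only that
decay fails; we do not prove that shocks form. Exact dust and vacuum regions are
excluded. Our data are smooth, although for $n=3$ smallness is required only in
$H^5\times H^4\times H^4\times H^4$, one derivative below \cite{FOOW}. Finally,
convergence is proved along a wave gauge foliation, and not along the constant mean
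curvature foliation used there.

\section{The conformal equations}

\subsection{The background and the equation of state}
An integer $s>\frac n2+2$ is fixed throughout.

\begin{Def}[Strict stability]\label{def:milne}
On symmetric two-tensors let $\mathscr L=\nabla^*\nabla-2\mathring R$, where
$(\mathring Rh)_{ij}=R_{ikjl}h^{kl}$ and $\mathring R\gamma=\Ric[\gamma]$. We call
$(M,\gamma)$ \emph{strictly stable} if the lowest eigenvalue $\lambda_0$ of
$\mathscr L$ is positive. We assume this, and fix $\lambda\in(0,1)$ with
$\lambda(n-1-\lambda)<\lambda_0$.
\end{Def}

\begin{rem}
If $\gamma$ is hyperbolic, then $\lambda_0\geq n-2$, so any $\lambda\in(0,1)$ is
allowed. The argument is Koiso's \cite{Koi}. Here $\mathring Rh=h-(\tr h)\gamma$, so
$\mathscr L\geq2(n-1)$ on pure trace tensors and $\mathscr L=\nabla^*\nabla-2$ on
trace-free ones. For the latter,
\[
0\leq\int_M\tfrac12|\nabla_ih_{jk}-\nabla_jh_{ik}|^2+|\Div h|^2
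=\int_M|\nabla h|^2-n|h|^2 .
\]
\end{rem}

\begin{Def}[Equations of state]\label{def:eos}
We say that $p$ is \emph{regular at vacuum} if there are $\rho_*,A>0$ with
\begin{equation}\label{eos}
|(\rho\partial_\rho)^jp'|\leq Ap'\ \text{ on }(0,\rho_*)\text{ for }1\leq j\leq s+1,
\qquad\int_0^{\rho_*}\frac{(p'')_-}{p'}\,d\rho\leq A,
\end{equation}
where $x_-=\max(-x,0)$. The class $\mathcal P(K,A)$ consists of those $p$ that are
defined on $(0,\infty)$, satisfy \eqref{eos} with $\rho_*=\infty$, and have
$p'\leq K$.
\end{Def}

\begin{rem}\label{rem:eos}
The integral condition is void for convex $p$. In general it makes
$p'\exp\int_0^\rho(p'')_-/p'$ non-decreasing, so $p'(0)$ exists. Examples are
$p=C\rho^{1+\theta}$ for any $\theta\geq0$, any $p$ that is smooth up to $\rho=0$
with $p'(0)>0$, and $p'=|\ln\rho|^{-\theta}$ for $\theta>0$.

If $p$ is regular at vacuum and $p'(0)<K$, then $p$ agrees near $0$ with a member
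of some $\mathcal P(K,A)$. To see this, replace $p'$ by $p'\circ\chi$, where $\chi$
is smooth, non-decreasing, equal to the identity near $0$, and eventually equal to
a small constant.
\end{rem}

\begin{Def}[Conformal variables $h,v,\zeta$]\label{def:var}
On $[0,\infty)\times M$ let $\gh=-dT^2+\gamma$, with Levi-Civita connection $D$.
Given constants $t_0,\rhom>0$, write
\[
\gb=t_0^2e^{2T}g,\qquad g=\gh+h,\qquad u=t_0e^T\ub=\Gamma W,\qquad W=\pT+v,
\]
where $v$ is tangent to $M$ and $\Gamma=(-g(W,W))^{-1/2}$. The \emph{material
derivative} is $\Dm=D_W=\pT+\nabla_v$. Further, set
\[
y=\int_{\rhom}^{\rho}\frac{dr}{r+p(r)},\qquad\zeta=y+nT,\qquad
\kappa(y)=p'(\rho),\qquad\beta=1-n\kappa .
\]
Unless an argument is shown, functions of $y$ are evaluated at $y=\zeta-nT$.
Finally,
\begin{equation}\label{sigma}
\kb(T)=\kappa(-nT),\qquad\sigma(T)=\int_0^T\kb,\qquad\text{so that}\quad
\sigma(\infty)=\frac1n\int_0^{\rhom}\frac{p'(r)\,dr}{r+p(r)} .
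\end{equation}
\end{Def}

The Milne model corresponds to $h=0$ and $t=t_0e^T$. The function $e^y$ is
proportional to the particle density.

\begin{lem}\label{lem:eos}
Let $p\in\mathcal P(K,A)$. Then $\rho\mapsto y$ maps $(0,\infty)$ onto $\Rbb$, with
$1\leq d\ln\rho/dy\leq2$. With $C=C(s,A)$,
\begin{equation}\label{symbol}
|\partial_y^j\kappa|\leq C\kappa,\qquad
|\partial_y^j\rho|+|\partial_y^jp|\leq C\rho\qquad(0\leq j\leq s+1).
\end{equation}
There is a function $\omega\in C^1(\Rbb)$ with $1\leq\omega\leq e^A$,
$0\leq\omega'\leq C$ and $(\omega\kappa)'\geq0$.
\end{lem}

\begin{proof}
We have $\partial_y=(1+p/\rho)\rho\partial_\rho$, $0<p/\rho\leq1$ and
$\rho\partial_\rho(p/\rho)=p'-p/\rho$. So \eqref{symbol} follows from \eqref{eos} by
induction. Take $\omega(y)=\exp\int_{-\infty}^y(\kappa'/\kappa)_-$.
\end{proof}

\subsection{The conformal Euler equations}
Below, smooth functions of the unknowns may also depend on the point of $M$, but not
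explicitly on $T$.

\begin{lem}[Fluid equations of motion]
For small $|h|+|v|$, the Euler equations are equivalent to
\begin{align}
\Dm\zeta+\Div v+\ell\cdot\Dm v&=f_0,\label{E1}\\
\mm\,\Dm v+\kappa(\nabla\zeta+\ell\,\Dm\zeta)+\beta\ell&=f.\label{E2}
\end{align}
The one-form $\ell$ and the symmetric tensor $\mm$ are smooth functions of $(h,v)$,
with $|\ell-v|+|\mm-\gamma|\leq C(|h|+|v|^2)$. The terms $f_0$ and $f$ are linear in
$Dh$, with coefficients smooth in $(h,v)$.
\end{lem}

\begin{proof}
The Euler equations state that $\ub(y)+\Div_{\gb}\ub=0$, and that
$\gb(\bar\nabla_{\ub}\ub,e)+\kappa\,e(y)=0$ for $e\perp\ub$. In terms of $g$ and its
connection $\nabla^g$ they become
\[
u(\zeta)+\Div_gu=0,\qquad
g(\nabla^g_uu,e)+\kappa\,e(\zeta)+\beta\,e(T)=0\quad(e\perp u).
\]
Regard $u$ as a function of $(h,v)$. The vectors
\[
e_i=\frac{\partial u}{\partial v^i}=\Gamma(\partial_i+\ell_iW),\qquad
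\ell_i:=\Gamma^2g(W,\partial_i),
\]
span $u^\perp$. Up to terms linear in $Dh$, we have
$\nabla^g_\mu u=(D_\mu v^j)e_j$. Insert this, take $e=e_i$ and divide by $\Gamma$.
The result is \eqref{E1}--\eqref{E2} with $\mm_{ij}=g(e_i,e_j)$.
\end{proof}

\subsection{The reduced Einstein equations}

\begin{Def}[Gauge condition]
Set
\[
\Lambda_\nu=g^{\mu\alpha}\big(D_\mu h_{\alpha\nu}-\tfrac12D_\nu h_{\mu\alpha}\big),
\qquad\Cc_\nu=\Lambda_\nu-(n-1)h_{0\nu},
\]
and raise their indices with $g$. Our gauge condition is $\Cc=0$. The \emph{reduced
Einstein equations} are
\begin{equation}\label{red}
\Ric[\gb]_{\mu\nu}-\nabla^g_{(\mu}\Cc_{\nu)}-\Cc^0g_{\mu\nu}
=t_0^2e^{2T}\Big((\rho+p)u_\mu u_\nu+\frac{\rho-p}{n-1}g_{\mu\nu}\Big).
\end{equation}
\end{Def}

\begin{lem}[Equations of motion for the metric]
For small $|h|$, equation \eqref{red} is equivalent to
\begin{equation}\label{wave}
\pT^2h+(n-1)\pT h+\Ac h=b^{\mu\nu}(h)D_\mu D_\nu h+\mathcal N(h,Dh)+S .
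\end{equation}
Here $b$ is smooth and symmetric with $b(0)=0$ and $b^{00}=0$, and $\mathcal N$ is
smooth and vanishes to second order at the origin. The source $S$ is $-2/g^{00}$
times the right side of \eqref{red}. On the components $(h_{00},h_{0i},h_{ij})$,
\[
\Ac=\big(\nabla^*\nabla+2(n-1)\big)\oplus\big(\nabla^*\nabla+n-1\big)\oplus\mathscr L .
\]
\end{lem}

\begin{proof}
The conformal transformation law gives
\[
\Ric[\gb]=\Ric[g]-(n-1)(\nabla^gdT-dT\otimes dT)-\big(\Box_gT+(n-1)g^{00}\big)g .
\]
This has no explicit dependence on $T$, and it vanishes at $h=0$. As usual, the only
second derivatives in $\Ric[g]_{\mu\nu}-\nabla^g_{(\mu}\Lambda_{\nu)}$ are
$-\frac12g^{\alpha\alpha'}D_\alpha D_{\alpha'}h_{\mu\nu}$. It remains to find the
linear part. With $\Delta_L$ the Lichnerowicz operator of $\gh$, the first
variations at $h=0$ are
\begin{gather*}
\delta\Ric[g]_{\mu\nu}=\tfrac12\Delta_Lh_{\mu\nu}+D_{(\mu}\Lambda_{\nu)},\qquad
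\delta(\nabla^gdT)_{\mu\nu}=D_{(\mu}h_{\nu)0}-\tfrac12\pT h_{\mu\nu},\\
\delta(\Box_gT)=-\Lambda^0,\qquad\delta g^{00}=-h_{00}.
\end{gather*}
To first order $\Cc^0=\Lambda^0+(n-1)h_{00}$. Hence
\[
\delta\Ric[\gb]_{\mu\nu}
=\tfrac12\big(\Delta_Lh+(n-1)\pT h+2(n-1)h\big)_{\mu\nu}
+D_{(\mu}\Cc_{\nu)}+\Cc^0\gh_{\mu\nu}.
\]
On the three components, $\Delta_L-\pT^2$ acts as $\nabla^*\nabla$,
$\nabla^*\nabla-(n-1)$ and $\mathscr L-2(n-1)$ respectively. Multiplying \eqref{red}
by $-2/g^{00}$ gives \eqref{wave}, with $b=-g^{-1}/g^{00}-\gh^{-1}$.
\end{proof}

\section{Inhomogeneous fluids near the Milne model}

An initial data set $(g_0,k_0,\rho_0,u_0)$ on $M$ consists of the induced metric,
the second fundamental form, the density $\rho_0>0$ and the pullback $u_0$ of
$\ub^\flat$. Our sign convention gives $k_0=t\gamma$ for the Milne model. The
constraint equations are
\begin{equation}\label{constraints}
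\begin{aligned}
\mathrm R[g_0]-|k_0|_{g_0}^2+(\tr_{g_0}k_0)^2
&=2\rho_0+2(\rho_0+p(\rho_0))|u_0|_{g_0}^2,\\
\Div_{g_0}k_0-d\tr_{g_0}k_0&=-(\rho_0+p(\rho_0))(1+|u_0|^2_{g_0})^{1/2}u_0 .
\end{aligned}
\end{equation}
We write $\|\cdot\|_m$ for the $H^m(M)$ norm, $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $\|\cdot\|_\infty$
for the supremum norm. Spacetime tensors are measured with $dT^2+\gamma$.

\begin{thm}\label{thm:main}
Let $K\in(0,1/n)$ and $A,R>0$. There are constants $\epsilon_0,C,c>0$, depending only
on $(M,\gamma)$, $s$, $\lambda$, $K$, $A$ and $R$, with the following property. Let
$p\in\mathcal P(K,A)$ and $t_0>0$. Let $(g_0,k_0,\rho_0,u_0)$ be a smooth solution
of \eqref{constraints}, and put $\rhom=\max\rho_0$. Suppose that
$\|\nabla\ln\rho_0\|_{s-2}\leq R$ and
\begin{multline}\label{eps}
\epsilon:=\|t_0^{-2}g_0-\gamma\|_{s+1}+\|t_0^{-1}k_0-\gamma\|_s+\|t_0^{-1}u_0\|_s\\
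+t_0^2\rhom+\sqrt{p'(\rhom)}\,\|\nabla\ln\rho_0\|_{s-1}\leq\epsilon_0 .
\end{multline}
Then the maximal future development under \eqref{EE} is future causally geodesically
complete. It has the form of Definition \ref{def:var} on $[0,\infty)\times M$, and
the following hold for all $T\geq0$.
\begin{enumerate}[\upshape(i)]
\item $\|h\|_{s+1}+\|\pT h\|_s\leq C\epsilon e^{-\lambda T}$.
\item The quantity $\|v\|_s+\sqrt{\kb}\,\|\nabla\zeta\|_{s-1}$ is at most
$C\epsilon$, and it tends to zero as $T\to\infty$. Moreover,
\[
\|v\|_s+\|\nabla\zeta\|_{s-2}
\leq C\big(\epsilon+\|\nabla\ln\rho_0\|_{s-2}\big)e^{-c\sigma(T)} .
\]
\item $\|\zeta-q\|\leq C\epsilon$ and $\|\zeta-q\|_\infty\leq C\epsilon^{1/(s-1)}$,
where $q$ solves
\begin{equation}\label{diffusion}
\pT e^q=\Div\big(\kappa(q-nT)\nabla e^q\big),\qquad q(0)=\zeta(0).
\end{equation}
\item As $T\to\infty$, $\zeta$ converges in $C^1(M)$ to a function $\zeta_\infty$.
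This limit is constant if $\sigma(\infty)=\infty$. Otherwise
$\|\zeta_\infty-\zeta(0)\|\leq C(\epsilon+\sigma(\infty))$.
\end{enumerate}
\end{thm}

\begin{rem}
All the laws $p=K'\rho$ with $0<K'\leq K$ belong to $\mathcal P(K,1)$, so they are
covered with the same constants. For them \eqref{diffusion} is the heat equation,
and $e^{-c\sigma}=e^{-cK'T}$.
\end{rem}

The substitution of $t_0^{-2}\gb$, $t_0^2\rho$ and $t_0^2p(t_0^{-2}\,\cdot)$ for
$\gb$, $\rho$ and $p$ preserves \eqref{EE}, the class $\mathcal P(K,A)$ and the
conformal variables. \emph{We therefore take $t_0=1$ until the end of Section
\ref{sec:proof}.}

\subsection{Sobolev norms and commutators}
On functions and one-forms let $J=(1+dd^*+d^*d)^{1/2}$. This operator commutes with
the gradient and the divergence, and it fixes constants. On the bundle in which $h$
takes values let $J=\Ac^{1/2}$, and on any other tensor bundle let
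$J=(1+\nabla^*\nabla)^{1/2}$. Each $J^m$ is an invertible elliptic pseudodifferential
operator with scalar principal symbol $|\xi|^m$. We normalise the Sobolev norms by
$\|\phi\|_m=\|J^m\phi\|$. For a function $\phi$, we write $\phi^\circ$ for $\phi$
minus its mean, so that $\|\phi^\circ\|_m\simeq\|\nabla\phi\|_{m-1}$. Note that
$H^{s-2}$ is an algebra and that $H^{s-1}\subset C^1$.

We use the following standard estimates, for $1\leq m\leq s$:
\begin{align}
\|\phi\psi\|_m&\leq C\big(\|\phi\|_\infty\|\psi\|_m+\|\phi\|_m\|\psi\|_\infty\big),
\label{product}\\
\|\nabla\Phi(\phi)\|_{m-1}&\leq C(\|\phi\|_\infty)\,\|\Phi'\|_{C^{m-1}}
\|\nabla\phi\|_{m-1},\label{Moser}\\
\|J^m(b\phi)-bJ^m\phi\|&\leq C\big(\|b\|_{C^1}\|\phi\|_{m-1}
+\|b\|_m\|\phi\|_\infty\big),\label{KP}\\
\|[J^m,\nabla_v]\phi\|&\leq C\big(\|v\|_{C^1}\|\phi\|_m+\|v\|_m\|\phi\|_{C^1}\big),
\label{KP2}\\
\|[J,\nabla_v]\phi\|&\leq C\|v\|_{C^1}\|\phi\|_1 .\label{Calderon}
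\end{align}
In \eqref{Moser} the norm of $\Phi'$ is taken over the range of $\phi$. In
\eqref{KP}, $b$ is any bundle homomorphism. The first two are Moser's estimates
\cite[Ch.~13, \S3]{Tay3}. The other three are the Kato--Ponce and Calder\'on
commutator estimates \cite[\S3.6]{Tay1}, combined with the fact that
$J^m\nabla-\nabla J^m$ has order $m$. If $b$ is a function, it may be replaced by
$b^\circ$ on the right of \eqref{KP}. We also use, for functions $\phi$,
\begin{equation}\label{transport}
\frac{d}{dT}\int_M\phi=\int_M\big(\Dm\phi+\phi\Div v\big).
\end{equation}

\subsection{Local existence and bootstrap assumptions}\label{sec:local}
At $T=0$ we prescribe
\[
h_{0\mu}=0,\qquad h_{ij}=(g_0-\gamma)_{ij},\qquad\pT h_{ij}=2(k_0-g_0)_{ij}.
\]
The condition $\Cc=0$ then determines $\pT h_{0\mu}$, and $(\rho_0,u_0)$ determine
$(\zeta,v)$.

Multiply \eqref{E1} by $\kappa>0$ and write \eqref{wave} in first order form.
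Together with \eqref{E2}, this gives a symmetric hyperbolic system for
$(h,Dh,\zeta,v)$ as long as $|h|+|v|$ is small. It has a unique smooth local
solution. The solution extends past any finite time up to which $|h|+|v|$ stays small
and the $C^1(M)$ norms of the unknowns stay bounded \cite[Ch.~16, \S\S1--2]{Tay3}.

By the Euler equations and the Bianchi identity, $\Cc$ solves a linear homogeneous
wave equation. At $T=0$ we have $\Cc=0$, and \eqref{constraints} gives $\pT\Cc=0$.
Hence $\Cc\equiv0$, and the solution satisfies \eqref{EE}. This is the usual
reduction; see \cite{CB}.

\begin{Def}[Norms of the solution]
We set
\begin{gather*}
F=\|h\|_{s+1}+\|\pT h\|_s,\qquad U=\|v\|_s,\qquad V=\|v\|_{s-1},\\
G=\|\nabla\zeta\|_{s-1},\qquad Z=\|\nabla\zeta\|_{s-2},\qquad
Y=U+\sqrt{\kb}\,G,\qquad X=Y+Z .
\end{gather*}
\end{Def}

The quantities $F$ and $Y$ will be small, whereas $Z$ will only be bounded. Since
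$V\leq U$, $Z\leq G$ and $\kb\leq1$,
\begin{equation}\label{trivial}
\kb G\leq\sqrt{\kb}\,Y,\qquad\sqrt{\kb}\,Z\leq Y,\qquad\sqrt{\kb}\,X\leq2Y .
\end{equation}
The hypotheses of Theorem \ref{thm:main} give a bound $\|\zeta(0)\|_\infty\leq L_0$,
with $L_0$ depending only on $R$, $s$ and $(M,\gamma)$. By \eqref{Moser} they also
give
\begin{equation}\label{initial}
Z(0)\leq C\|\nabla\ln\rho_0\|_{s-2},\qquad F(0)+Y(0)\leq C\epsilon .
\end{equation}
Until the end of Section \ref{sec:diff} we work on an interval $[0,T']$ on which
\begin{equation}\label{BA}
\|\zeta\|_\infty\leq L_0+2,\qquad F+Y\leq\delta .
\end{equation}
The constants $C$, $c$, and those implied by $\lesssim$, $\simeq$ and $O(\cdot)$,
depend only on the parameters listed in Theorem \ref{thm:main}. The constant
$\delta\in(0,1)$ is fixed small in terms of them. \emph{None of these constants
depends on a bound for $Z$ on $[0,T']$, or on a lower bound for $\kappa$.} In an
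identity between fields, $O(Q)$ denotes a term with $L^2$ norm at most $CQ$.

\subsection{Fluid estimates of lower order}
By \eqref{symbol} and \eqref{BA} we have $\kappa\simeq\kb$, and
$1-nK\leq\beta\leq1$. Let $\phi$ be any of the functions $\kappa$, $\kappa/\beta$,
$\beta^{-1}-1$ and $\kappa'/\beta^2$. Then \eqref{symbol} and \eqref{Moser} give
\begin{equation}\label{kappa}
\|\phi^\circ\|_{s-1}\lesssim\kb Z,\qquad\|\phi^\circ\|_s\lesssim\kb G,\qquad
\|\phi\|_s\lesssim\sqrt{\kb},\qquad\|\kappa\nabla\zeta\|_{s-1}\lesssim\kb G .
\end{equation}
For the last estimate, apply \eqref{Moser} to a primitive of $\kappa$.

\begin{lem}[Material derivatives]\label{lem:solved}
We have
\begin{equation}\label{solved}
\Dm\zeta=-\Div v+r_0,\qquad\Dm v=-\beta v-\kappa\nabla\zeta+r_1+r_2,
\end{equation}
where
\begin{equation}\label{rest}
\|r_0\|_{s-1}+\|r_2\|_s\lesssim F+VY,\qquad
\|r_1\|_{s-1}\lesssim\sqrt{\kb}\,(V+F)Y .
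\end{equation}
Consequently,
\begin{equation}\label{material}
\begin{aligned}
\|\Dm\zeta\|_{s-1}&\lesssim U+F,&\qquad\|\Dm\zeta\|_{s-2}&\lesssim V+F,\\
\|\Dm v\|_{s-1}&\lesssim Y+F,&\|\Dm v\|_\infty&\lesssim V+\kb Z+F .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{E1} to eliminate $\Dm\zeta$ from \eqref{E2}, and put
$\mathsf B=(\mm-\kappa\,\ell\otimes\ell)^{-1}$. This gives \eqref{solved} with
\begin{gather*}
r_1=(1-\mathsf B)\kappa\nabla\zeta+\kappa(\Div v)\mathsf B\ell,\qquad
r_2=\beta(v-\mathsf B\ell)+\mathsf B(f-\kappa f_0\ell),\\
r_0=f_0-\ell\cdot\Dm v .
\end{gather*}
By \eqref{kappa}, smooth functions of $(h,v,\kappa)$ are bounded in $H^s$. With such
functions as coefficients, $1-\mathsf B$ and $\ell$ are linear in $(h,v)$, and
$v-\mathsf B\ell$ is linear in $(h,v\otimes v)$. Also $\|f\|_s+\|f_0\|_s\lesssim F$,
and $\|v\otimes v\|_s\lesssim VU$ by \eqref{product}. With \eqref{kappa}, this proves
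the bounds on $r_1$ and $r_2$. Those on $\Dm v$, $r_0$ and $\Dm\zeta$ follow in this
order.
\end{proof}

The function $V$ is locally Lipschitz. Differential inequalities involving it are
meant almost everywhere.

\begin{prop}\label{prop:V}
Under \eqref{BA},
\begin{equation}\label{Vest}
\pT V+cV\leq C\sqrt{\kb}\,Y+CF .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{transport} and \eqref{KP2},
$\frac12\pT V^2=\langle J^{s-1}v,J^{s-1}\Dm v\rangle+O(V^3)$. By \eqref{KP} and
\eqref{kappa},
\[
\langle J^{s-1}v,J^{s-1}(\beta v)\rangle\geq(1-nK-CY)V^2 .
\]
The other terms of $\Dm v$ in \eqref{solved} have $H^{s-1}$ norm
$\lesssim\sqrt{\kb}\,Y+F+VY$. Since $V\leq Y\leq\delta$, the claim follows.
\end{proof}

\section{Higher order fluid energies}

\subsection{The top order energy}

\begin{Def}[Acoustic energy]
Let $\zeta_m=J^m\zeta^\circ$ and $v_m=J^mv$ for $m=s-1,s$. With $\omega$ as in Lemma
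\ref{lem:eos}, define
\[
E_1=\frac12\int_M\omega\big(\kappa\zeta_s^2+2\kappa\zeta_s\,\ell\cdot v_s
+\mm(v_s,v_s)\big).
\]
\end{Def}

Since $|\ell|+|\mm-\gamma|\lesssim\delta$, we have $E_1\simeq Y^2$. The mean of
$\nabla_v\zeta$ is $O(VZ)$, so \eqref{KP2} gives
\begin{equation}\label{commD}
\begin{gathered}
(J^s\Dm\zeta)^\circ=\Dm\zeta_s+O(VG+UZ),\qquad
(J^{s-1}\Dm\zeta)^\circ=\Dm\zeta_{s-1}+O(VZ),\\
J^s\Dm v=\Dm v_s+O(VU).
\end{gathered}
\end{equation}

\begin{lem}[Commuted equations]
We have
\begin{align}
\Dm\zeta_s+\Div v_s+\ell\cdot\Dm v_s&=R_0,&
\|R_0\|&\lesssim F+VY+VG+UZ,\label{top1}\\
\mm\,\Dm v_s+\kappa(\nabla\zeta_s+\ell\,\Dm\zeta_s)+\beta v_s&=R_1,&
\|R_1\|&\lesssim F+UY+\kb ZG .\label{top2}
\end{align}
\end{lem}

\begin{proof}
Note that $\|\ell\|_{C^1}\lesssim V+F$ and
$\|\ell\|_s+\|\kappa\ell\|_s+\|\mm-\gamma\|_s\lesssim U+F$. Apply $J^s$ to \eqref{E1}
and subtract the mean. By \eqref{KP} and \eqref{material},
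\begin{align*}
\|(J^s(\ell\cdot\Dm v))^\circ-\ell\cdot J^s\Dm v\|
&\lesssim(V+F)(Y+F)+(U+F)(V+\kb Z+F)\\
&\lesssim F+VY+UZ .
\end{align*}
Together with \eqref{commD}, this gives \eqref{top1}.

Next apply $J^s$ to \eqref{E2}. By \eqref{KP}, \eqref{kappa} and \eqref{material},
the four terms on the left become
\begin{align*}
J^s(\mm\,\Dm v)&=\mm J^s\Dm v+O\big((U+F)(Y+F)\big),\\
J^s(\kappa\nabla\zeta)&=\kappa\nabla\zeta_s+O(\kb ZG),\\
J^s(\kappa\ell\,\Dm\zeta)&=\kappa\ell\,(J^s\Dm\zeta)^\circ+O\big((U+F)^2\big),\\
J^s(\beta\ell)&=\beta v_s+O(\kb GU+F+VU).
\end{align*}
In the last line we used $\|\ell-v\|_s\lesssim F+VU$. Now insert \eqref{commD}, and
note that $\kb(VG+UZ)\lesssim UY$.
\end{proof}

\begin{prop}\label{prop:E1}
Under \eqref{BA},
\begin{equation}\label{E1est}
\pT E_1+cU^2\leq C(V+\kb Z^2)Y^2+CFY .
\end{equation}
\end{prop}

\begin{proof}
Multiply \eqref{top1} by $\omega\kappa\zeta_s$ and \eqref{top2} by $\omega v_s$, add,
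and integrate. The terms with spatial derivatives combine to
$\omega\kappa\Div(\zeta_sv_s)$. By \eqref{transport},
\begin{align*}
\pT E_1+\int_M\omega\beta|v_s|^2
={}&\frac12\int_M\Big(\Dm(\omega\kappa)\,\zeta_s^2+(\Dm\omega)\,\mm(v_s,v_s)\Big)\\
&+\int_M\Big(\zeta_sv_s\cdot\big(\nabla(\omega\kappa)+\Dm(\omega\kappa\ell)\big)
+\tfrac12\omega(\Dm\mm)(v_s,v_s)\Big)\\
&+\int_M\omega\big(\kappa\zeta_sR_0+v_s\cdot R_1\big)+O(VY^2).
\end{align*}
By \eqref{material}, $\Dm y=\Dm\zeta-n$ lies in $[-2n,0]$. The functions $\omega$ and
$\omega\kappa$ are non-decreasing in $y$. So the first integral on the right is
non-positive.

For the second integral we use the pointwise bounds
\[
|\nabla(\omega\kappa)|+|\Dm(\omega\kappa\ell)|\lesssim\kb(Z+V+F),\qquad
|\Dm\mm|\lesssim\delta .
\]
As $\|\zeta_s\|\simeq G$ and $\kb G^2+\kb GU\lesssim Y^2$, the last two lines are
bounded by
\[
C\big(\delta U^2+VY^2+FY+\kb ZGU\big).
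\]
Finally, $\kb ZGU\leq U\sqrt{\kb}\,ZY\leq\tau U^2+\tau^{-1}\kb Z^2Y^2$ for any
$\tau>0$. For small $\tau$ and $\delta$, the multiples of $U^2$ are absorbed by
$\int_M\omega\beta|v_s|^2\geq(1-nK)U^2$.
\end{proof}

\subsection{The corrected fluid energy}
The energy $E_1$ does not control $Z$ uniformly, and \eqref{E1est} contains no
dissipation for the density. One correction supplies both.

\begin{Def}[Correction term]
Let $\chi=v/\beta$ and $\vartheta=\Div J^{s-1}\chi$, and set
\[
E_2=\tfrac12\|\zeta_{s-1}\|^2-\langle\zeta_{s-1},\vartheta\rangle .
\]
\end{Def}

\begin{prop}\label{prop:E}
For a sufficiently large constant $N$, the corrected energy $\Ec=E_2+NE_1$ satisfies
$\Ec\simeq X^2$ and
\begin{equation}\label{Eest}
\pT\Ec+cY^2\leq C(V+\kb Z^2)X^2+CFX .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{kappa}, $\|\chi\|_{s-1}\lesssim V$ and
$\|\vartheta\|\lesssim\|\chi\|_s\lesssim U$. As $\|\zeta_{s-1}\|\simeq Z$, we get
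$\Ec\simeq X^2$ for large $N$. Lemma \ref{lem:solved} and \eqref{commD} give
\begin{equation}\label{Dzeta}
\Dm\zeta_{s-1}=-\Div v_{s-1}+O(F+VX)
\end{equation}
and
\[
\Dm\chi=-v-\frac\kappa\beta\nabla\zeta+r_3+\frac{r_2}{\beta},\qquad
r_3=\frac{r_1}{\beta}+\frac{n\kappa'}{\beta^2}(\Dm\zeta-n)v .
\]
Here $\|r_3\|_{s-1}\lesssim\sqrt{\kb}\,(V+F)$ and $\|r_2/\beta\|_s\lesssim F+VY$.

The commutator
$[\Dm,\Div]\chi=-\nabla_iv^j\nabla_j\chi^i+(n-1)v\cdot\chi$ has $H^{s-1}$ norm
$\lesssim VU$, by \eqref{product}. By \eqref{KP2} we also have
$[J^{s-1},\nabla_v]\Div\chi=O(VU)$. Hence
$\Dm\vartheta=\Div J^{s-1}\Dm\chi+O(VU)$. Subtracting this from \eqref{Dzeta}, the
terms $\Div v_{s-1}$ cancel:
\[
\Dm(\zeta_{s-1}-\vartheta)
=\Div J^{s-1}\Big(\frac\kappa\beta\nabla\zeta-r_3\Big)+O(F+VX).
\]
Using \eqref{transport}, and \eqref{Dzeta} once more, we find
\begin{align*}
\pT E_2&=\langle\zeta_{s-1},\Dm(\zeta_{s-1}-\vartheta)\rangle
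-\langle\vartheta,\Dm\zeta_{s-1}\rangle+O(VX^2)\\
&=-\Big\langle\nabla\zeta_{s-1},
J^{s-1}\Big(\frac\kappa\beta\nabla\zeta-r_3\Big)\Big\rangle+O(U^2+FX+VX^2).
\end{align*}
We have $\|\nabla\zeta_{s-1}\|=G$. By \eqref{KP} and \eqref{kappa},
$J^{s-1}(\frac\kappa\beta\nabla\zeta)=\frac\kappa\beta\nabla\zeta_{s-1}+O(\kb Z^2)$.
So the first term in the last line is at most
\[
-2c\,\kb G^2+C\kb GZ^2+C\sqrt{\kb}\,G(V+F)
\leq-c\,\kb G^2+C\big(\kb Z^4+U^2+FX\big).
\]
Add $N$ times \eqref{E1est}, with $N$ large enough to absorb the terms $CU^2$.
\end{proof}

\subsection{Two Lyapunov functionals}
The term $VX^2$ in \eqref{Eest} is not bounded by a small multiple of $Y^2$ when
$\kb$ is small. We absorb it using \eqref{Vest}. The first estimate below holds for
density contrasts of any size, and the second for small ones.

\begin{lem}\label{lem:log}
For $T\in[0,T']$,
\begin{equation}\label{logest}
\ln\big(1+X(T)^2\big)+\int_0^T\Big(V+\frac{Y^2}{1+X^2}\Big)
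\leq C+C\int_0^T\big(\kb(1+Z^2)+F\big).
\end{equation}
\end{lem}

\begin{proof}
Divide \eqref{Eest} by $1+\Ec$ and add a large multiple $N'$ of \eqref{Vest}. This
gives
\[
\pT\big(\ln(1+\Ec)+N'V\big)+V+\frac{cY^2}{1+X^2}
\leq C\big(\kb Z^2+F+\sqrt{\kb}\,Y\big).
\]
Use $\sqrt{\kb}\,Y\leq\tau Y^2/(1+X^2)+\tau^{-1}\kb(1+X^2)$ with $\tau$ small, and
$X\leq1+Z$. Then integrate and apply \eqref{initial}.
\end{proof}

\begin{lem}\label{lem:small}
There are $\eta\in(0,1)$, $C_1\geq1$ and $c_1\in(0,\lambda/2)$ with the following
property. If $X\leq\eta$ on $[T_1,T]\subset[0,T']$, then
\begin{align}
X(T)+\int_{T_1}^T(V+Y^2)&\leq C_1\Big(X(T_1)+\int_{T_1}^TF\Big),\label{small1}\\
e^{c_1\sigma(T)}X(T)&\leq C_1\Big(e^{c_1\sigma(T_1)}X(T_1)
+\int_{T_1}^Te^{c_1\sigma}F\Big).\label{small2}
\end{align}
\end{lem}

\begin{proof}
On the open set where $X>0$, the estimates \eqref{Eest}, \eqref{Vest} and
\eqref{trivial} give
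\[
\pT\sqrt{\Ec}+c\frac{Y^2}{X}\leq C\eta V+C\eta^2\frac{Y^2}{X}+CF,\qquad
\pT V+cV\leq C\frac{Y^2}{X}+CF .
\]
Let $H=\sqrt{\Ec}+\tau V\simeq X$. Choose first $\tau$ and then $\eta$ small. With a
new $c>0$ we obtain
\[
\pT H+c\Big(V+\frac{Y^2}{X}\Big)\leq CF .
\]
Now $Y^2/X\geq Y^2$, and $Y^2/X\geq\kb X/4$ by \eqref{trivial}. Integrate over each
component of $\{X>0\}$, using the factor $e^{c_1\sigma}$ for \eqref{small2}. This
proves both claims, because $H$, $V$ and $Y$ vanish wherever $X$ does.
\end{proof}

\section{The geometric energy}

\begin{lem}[Estimates on the matter source]\label{lem:source}
Under \eqref{BA},
\[
\|S\|_{s-1}+\|\Dm J^{s-1}S\|\lesssim(1+Z)\,\epsilon e^{-T}.
\]
\end{lem}

\begin{proof}
We have $S=e^{2T}(\rho S_1+pS_2)$, with $S_1$ and $S_2$ smooth in $(h,v)$. By Lemma
\ref{lem:eos} and \eqref{Moser}, the functions $\rho$, $p$, $\partial_y\rho$ and
$\partial_yp$ have $H^{s-1}$ norm $\lesssim(1+Z)\rhom e^{-nT}$. By \eqref{material},
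$\Dm y$, $\Dm v$ and $\Dm h$ are bounded in $H^{s-1}$. Since $n\geq3$ and
$\rhom\leq\epsilon$, it follows that
$\|S\|_{s-1}+\|\Dm S\|_{s-1}\lesssim(1+Z)\epsilon e^{-T}$. Conclude with \eqref{KP2}.
\end{proof}

The usual energy estimate for $F$ would require a bound for $\|S\|_s$. This norm
involves $G$, for which we have no uniform bound. The next proof needs only Lemma
\ref{lem:source}.

\begin{prop}\label{prop:metric}
If \eqref{BA} holds and $Z\leq B$ on $[0,T']$, then
$F\leq C(1+B)\,\epsilon e^{-\lambda T}$ on $[0,T']$.
\end{prop}

\begin{proof}
Put $\phi=J^sh$ and $\Omega=(1+B)\epsilon e^{-T}$. Here $J$ commutes with $\Ac$, and
$b^{00}=0$. So \eqref{wave} and \eqref{KP} give
\begin{equation}\label{wavephi}
\pT^2\phi+(n-1)\pT\phi+\Ac\phi-b^{\mu\nu}D_\mu D_\nu\phi=J^sS+O(F^2).
\end{equation}
Choose $\lambda'\in(\lambda,1)$ such that $\Ac'=\Ac-\lambda'(n-1-\lambda')$ is
positive definite. This is possible by Definition \ref{def:milne}. Let
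\[
\psi=\pT\phi+\lambda'\phi,\qquad
E_0=\tfrac12\|\psi\|^2+\tfrac12\langle\Ac'\phi,\phi\rangle\simeq F^2 .
\]
We pair \eqref{wavephi} with the multiplier
$\psi+\nabla_v\phi=\Dm\phi+\lambda'\phi$.

\emph{The main term.} The first three terms of \eqref{wavephi} add up to
$\pT\psi+(n-1-\lambda')\psi+\Ac'\phi$. Their product with $\psi$ is
\[
\pT E_0+(n-1-\lambda')\|\psi\|^2+\lambda'\langle\Ac'\phi,\phi\rangle
\geq\pT E_0+2\lambda'E_0 .
\]

\emph{The remaining terms on the left.} Let $k$ be a symmetric tensor and $\xi$ a
vector field. Then $k^{\mu\nu}D_\mu D_\nu\phi\cdot D_\xi\phi$ differs from
\[
D_\alpha\Big(k^{\alpha\nu}D_\nu\phi\cdot D_\xi\phi
-\tfrac12\xi^\alpha k^{\mu\nu}D_\mu\phi\cdot D_\nu\phi\Big)
\]
by at most $C(|k\otimes\xi|+|D(k\otimes\xi)|)(|\phi|^2+|D\phi|^2)$. We use this for
$(k,\xi)=(\gh^{-1},v)$ and for $(k,\xi)=(b,W)$. In both cases
$|k\otimes\xi|+|D(k\otimes\xi)|\lesssim\delta$, by \eqref{BA} and \eqref{material}.
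The term $\langle b^{\mu\nu}D_\mu D_\nu\phi,\phi\rangle$ is $O(\delta F^2)$ after one
integration by parts in space. The products of $\nabla_v\phi$ with the lower order
terms are also $O(\delta F^2)$. Altogether, the remaining terms equal
$\pT Q+O(\delta F^2)$, for a function $Q(T)$ with $|Q|\lesssim\delta F^2$.

\emph{The source.} Let $\Sigma=J^{s-1}S$. By \eqref{Calderon}, \eqref{transport} and
Lemma \ref{lem:source},
\begin{align*}
\langle J^sS,\Dm\phi+\lambda'\phi\rangle
&=\langle\Sigma,\Dm J\phi\rangle+O(\Omega F)\\
&=\pT\langle\Sigma,J\phi\rangle-\langle\Dm\Sigma+\Sigma\Div v,J\phi\rangle+O(\Omega F)
=\pT\langle\Sigma,J\phi\rangle+O(\Omega F).
\end{align*}

Define the corrected geometric energy $\mathcal G=E_0+Q-\langle\Sigma,J\phi\rangle$.
Then $|\mathcal G-E_0|\lesssim\delta F^2+\Omega F$. For small $\delta$,
\[
\pT\mathcal G+2\lambda\mathcal G
\leq-2(\lambda'-\lambda)E_0+C\delta F^2+C\Omega F\leq C\Omega^2 .
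\]
Since $\lambda<1$, integration gives
$\mathcal G\leq C(1+B)^2\epsilon^2e^{-2\lambda T}$. The claim follows from
$cF^2\leq\mathcal G+C\Omega^2$.
\end{proof}

\section{Comparison with a diffusion equation}\label{sec:diff}

\begin{lem}[The diffusion equation]\label{lem:q}
Problem \eqref{diffusion} has a unique smooth solution on $[0,\infty)\times M$. It
satisfies $\min\zeta(0)\leq q\leq\max\zeta(0)$ and
\begin{equation}\label{qest}
\|q\|_{s-1}\leq C,\qquad\int_0^T\kb\|q\|_s^2\leq C(1+\sigma(T)),\qquad
\|\nabla q\|_\infty\leq Ce^{-c\sigma(T)} .
\end{equation}
\end{lem}

\begin{proof}
Use $\sigma$ as the time variable and put $z=e^q$. The equation becomes
\[
\partial_\sigma z=\Delta\Phi(\sigma,z),\qquad
\partial_z\Phi=\kappa(\ln z-nT)/\kb(T).
\]
For $|\ln z|\leq L_0$, \eqref{symbol} gives $\partial_z\Phi\simeq1$ and
$|\partial_z^j\Phi|\lesssim1$ for $1\leq j\leq s$. The maximum principle confines $z$
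to its initial range. So the equation is uniformly parabolic, in divergence form, and
it has a global smooth solution \cite[Ch.~V]{LSU}.

By the De Giorgi--Nash theorem \cite[Ch.~III, \S10]{LSU}, a bounded solution of such
an equation with $C^1$ initial value is bounded in $C^\alpha(M)$, uniformly in time.
The exponent $\alpha>0$ and the bound depend only on $(M,\gamma)$, the ellipticity
constants and the $C^1$ norm of the initial value. By smoothing, for each
$\tau\in(0,1)$ we can therefore write
\[
z=z_1+z_2,\qquad\|z_1\|_{C^s}\leq C_\tau,\qquad\|z_2\|_\infty\leq\tau .
\]

Let $d_m=\Delta^{m/2}$ for even $m$, and $d_m=\nabla\Delta^{(m-1)/2}$ for odd $m$.
Then
\[
\tfrac12\partial_\sigma\|d_{s-1}z\|^2=-\langle d_sz,d_s\Phi\rangle,\qquad
d_s\Phi=\partial_z\Phi\,d_sz+P .
\]
Here $P$ is a sum of contractions of
$\partial_z^k\Phi\,\nabla^{j_1}z\otimes\dots\otimes\nabla^{j_k}z$, with $k\geq2$,
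$j_i\geq1$ and $\sum j_i=s$. Insert $z=z_1+z_2$ in each factor, and use the
Gagliardo--Nirenberg inequality \cite[Ch.~13, \S3]{Tay3}
\[
\|\nabla^{j_1}z_2\otimes\dots\otimes\nabla^{j_l}z_2\|
\leq C\|z_2\|_\infty^{l-1}\|z_2\|_{j_1+\dots+j_l}.
\]
Products containing only $z_2$ are bounded by $C\tau\|z_2\|_s$. All others are
bounded by $C_\tau(1+\|z_2\|_{s-1})$. By interpolation,
$\|P\|\leq C\tau\|d_sz\|+C_\tau$. Fixing $\tau$ small, we get
\[
\partial_\sigma\|d_{s-1}z\|^2+c\|d_sz\|^2\leq C .
\]
With the Poincar\'e inequality and \eqref{Moser}, this proves the first two estimates
in \eqref{qest}. The $L^2$ energy identity gives $\|z^\circ\|\leq Ce^{-c\sigma}$. As
$s-1>\frac n2+1$, interpolation with the $H^{s-1}$ bound gives the third.
\end{proof}

From now on, $C_B$ denotes a constant that may depend on $B$ as well.

\begin{prop}\label{prop:compare}
Suppose that \eqref{BA} holds on $[0,T']$, and that
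\[
\sup_{[0,T']}Z\leq B,\qquad\int_0^{T'}(V+\kb Z^2)\leq B .
\]
Then on $[0,T']$,
\[
Y+\|\zeta-q\|\leq C_B\,\epsilon,\qquad
\|\zeta-q\|_\infty\leq C_B\,\epsilon^{1/(s-1)} .
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:metric}, $\int_0^{T'}F\leq C_B\epsilon$. Gr\"onwall's
inequality applied to \eqref{E1est} gives
\begin{equation}\label{Ysmall}
\sup_{[0,T']}Y^2+\int_0^{T'}U^2\leq C_B\epsilon^2 .
\end{equation}

For a vector field $\xi$ write $\Div_\zeta\xi=\Div\xi+\xi\cdot\nabla\zeta$, and define
$\Div_q$ in the same way. With $\kappa_q=\kappa(q-nT)$, equation \eqref{diffusion}
reads $\pT q=\Div_q(\kappa_q\nabla q)$. The equations \eqref{solved} read
\[
\pT\zeta=-\Div_\zeta v+r_0,\qquad
v+\pT v=-\kappa\nabla\zeta+n\kappa v+r_1+r_2-\nabla_vv .
\]
Hence $w=\zeta-q-\Div_\zeta v$ satisfies
\[
\pT w=\Div_\zeta(\kappa\nabla\zeta)-\Div_q(\kappa_q\nabla q)-n\Div_\zeta(\kappa v)+r_4,
\]
where $r_4=r_0-v\cdot\nabla\pT\zeta-\Div_\zeta(r_1+r_2-\nabla_vv)$. We have
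$\|\Div_\zeta v\|_1\leq C_BV$, and $\|r_4\|\leq C_B(F+VY)$ by \eqref{rest}.

Let $\Theta=\|\nabla\zeta\|_\infty+\|\nabla q\|_\infty\leq C_B$. By \eqref{symbol},
$\kappa_q\simeq\kb$ and $|\kappa-\kappa_q|\lesssim\kb|\zeta-q|$. So, pointwise,
\begin{align*}
\big|\kappa\nabla\zeta-\kappa_q\nabla q-\kappa_q\nabla(\zeta-q)\big|
&\lesssim\kb\Theta|\zeta-q|,\\
\big|\kappa|\nabla\zeta|^2-\kappa_q|\nabla q|^2\big|
&\lesssim\kb\Theta\big(|\nabla(\zeta-q)|+\Theta|\zeta-q|\big).
\end{align*}
Pair the equation for $w$ with $w$, and integrate the divergences by parts. Since
$\zeta-q=w+\Div_\zeta v$, we obtain
\begin{align*}
\tfrac12\pT\|w\|^2
&\leq-c\kb\|\nabla w\|^2
+C\kb\big(\|\nabla w\|+\Theta\|w\|\big)\big(\Theta\|w\|+C_BV\big)+\|r_4\|\|w\|\\
&\leq C\kb\Theta^2\|w\|^2+C_BV^2+C_B(F+VY)\|w\| .
\end{align*}
By the hypothesis, \eqref{qest} and \eqref{Ysmall},
\[
\int_0^{T'}\kb\Theta^2\leq C_B,\qquad\int_0^{T'}V^2\leq C_B\epsilon^2,\qquad
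\int_0^{T'}(F+VY)\leq C_B\epsilon .
\]
Also $\|w(0)\|\leq C\epsilon$. Gr\"onwall's inequality gives $\|w\|\leq C_B\epsilon$,
and so $\|\zeta-q\|\leq C_B\epsilon$. Finally $\|\zeta-q\|_{s-1}\leq C_B$. By
interpolation, $\|\zeta-q\|_{s-2}\leq C_B\epsilon^{1/(s-1)}$.
\end{proof}

\section{Proof of global existence and asymptotics}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: choice of constants.} By \eqref{material} there is a constant $C_2$ with
\begin{equation}\label{Dzinfty}
\|\Dm\zeta\|_\infty\leq C_2(V+F).
\end{equation}
With $\eta$ and $C_1$ from Lemma \ref{lem:small}, fix $\eta_1>0$ such that
$2C_1\eta_1<\eta$ and $3C_1C_2\eta_1\leq\frac12$. For $\sigma_1\geq1$, interpolating
between the last two bounds in \eqref{qest} gives
\begin{equation}\label{window}
\int_{\{\sigma_1-1\leq\sigma\leq\sigma_1\}}\kb\|\nabla q\|_{s-2}^2\,dT
\leq C(1+\sigma_1)e^{-c\sigma_1}.
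\end{equation}
Fix $\sigma_1$ so that the right side is at most $(\eta_1/4)^2$. So far all constants
depend only on the parameters of the theorem. We will choose $B>Z(0)$ in Step 2, and
$\epsilon_0$ is taken small in terms of $B$.

Let $[0,T_*)$ be the largest interval of this form on which the smooth solution exists
and satisfies \eqref{BA} and $Z\leq B$. By \eqref{initial}, $T_*>0$. By Proposition
\ref{prop:metric},
\begin{equation}\label{Fdecay}
F\leq C_B\epsilon e^{-\lambda T}\quad\text{on }[0,T_*),\qquad\text{and so}\quad
\int_0^{T_*}F\leq\eta_1 .
\end{equation}

\emph{Step 2: the interval $I=\{T\in[0,T_*):\sigma(T)\leq\sigma_1\}$.} This interval
may be unbounded, but $\int_I\kb\leq\sigma_1$. Lemma \ref{lem:log} and the bound
$Z\leq B$ give
\begin{equation}\label{phase1a}
\int_I(V+Y^2)\leq C_B .
\end{equation}
Since $\kb Z^2\leq Y^2$, Proposition \ref{prop:compare} applies, with a constant $C_B$
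in place of $B$. Thus on $I$,
\begin{equation}\label{phase1b}
Y+\|\zeta-q\|\leq C_B\epsilon,\qquad\|\zeta\|_\infty\leq L_0+\tfrac12 .
\end{equation}
We have $\kb\|\zeta\|_s^2\lesssim\kb+Y^2$. So interpolation, H\"older's inequality,
\eqref{qest} and \eqref{phase1a} yield
\begin{equation}\label{phase1c}
\int_I\kb\|\zeta-q\|_{s-1}^2
\leq\Big(\int_I\kb\|\zeta-q\|^2\Big)^{\frac1s}
\Big(\int_I\kb\|\zeta-q\|_s^2\Big)^{1-\frac1s}\leq C_B\epsilon^{2/s}.
\end{equation}
For small $\epsilon_0$ the right side is at most $(\eta_1/4)^2$. Together with
$\|q\|_{s-1}\leq C$, this gives $\int_I\kb Z^2\leq C$, where $C$ does \emph{not} depend
on $B$. Now apply Lemma \ref{lem:log} a second time. It gives $X\leq C_3$ on $I$, with
$C_3$ independent of $B$. We may assume that $C_3$ exceeds the bound for $Z(0)$ given
by \eqref{initial}. We fix $B=C_3+2$.

\emph{Step 3: later times.} Suppose that $I\neq[0,T_*)$. Then $I$ contains the whole
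set $\{\sigma_1-1\leq\sigma\leq\sigma_1\}$, and this set has measure one for
$\kb\,dT$. By \eqref{window} and \eqref{phase1c}, it contains a time $T_1$ with
$Z(T_1)\leq\eta_1/2$. By \eqref{phase1b}, $X(T_1)\leq\eta_1$.

As long as $X\leq\eta$ on $[T_1,T]$, the estimates \eqref{small1} and \eqref{Fdecay}
give
\begin{equation}\label{phase2}
X(T)+\int_{T_1}^T(V+Y^2)\leq2C_1\eta_1<\eta .
\end{equation}
By continuity, \eqref{phase2} holds for all $T\in[T_1,T_*)$. Integrating
\eqref{Dzinfty} along the flow of $W$, we obtain on this interval
\[
\|\zeta\|_\infty\leq L_0+\tfrac12+3C_1C_2\eta_1\leq L_0+1 .
\]

\emph{Step 4: closing the bootstrap.} Steps 2 and 3 show that on $[0,T_*)$
\begin{equation}\label{closed}
Z\leq B-1,\qquad\|\zeta\|_\infty\leq L_0+1,\qquad\int_0^{T_*}(V+Y^2)\leq C_B .
\end{equation}
Proposition \ref{prop:compare} now applies on all of $[0,T_*)$. With \eqref{Fdecay} it
gives $F+Y\leq C_B\epsilon\leq\delta/2$. All bootstrap assumptions are improved, so
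$T_*=\infty$ by the continuation criterion of Section \ref{sec:local}. As $B$ is fixed,
we have proved (i), (iii) and the bound $Y\leq C\epsilon$.

\emph{Step 5: asymptotics of the fluid.} By \eqref{closed}, $E_1\simeq Y^2$ is
integrable on $[0,\infty)$. By \eqref{E1est}, $\pT E_1$ is bounded above by an
integrable function. Hence $Y\to0$.

Since $\sigma(T)\leq T$ and $c_1<\lambda/2$, we have
$\int_0^\infty e^{c_1\sigma}F\leq C\epsilon$. If $X(0)\leq\eta_1$, the argument for
\eqref{phase2} applies with $T_1=0$. Then \eqref{small2} gives
\[
X\leq C(X(0)+\epsilon)e^{-c_1\sigma}.
\]
If $X(0)>\eta_1$, the same bound holds with a larger $C$. On $I$ it follows from
$X\leq C_3$ and $\sigma\leq\sigma_1$, and after $T_1$ it follows from \eqref{small2}.
In view of \eqref{initial}, this completes the proof of (ii).

By \eqref{material} and \eqref{closed}, $\|\pT\zeta\|_{s-2}\leq C(V+F)$ is integrable.
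So $\zeta$ converges in $H^{s-2}$. Being bounded in $H^{s-1}$, it also converges in
$C^1$. If $\sigma(\infty)=\infty$, the limit is constant by (ii). Otherwise we use
$\|\pT q\|\leq C\kb$, which follows from \eqref{qest}. It gives
$\|q-\zeta(0)\|\leq C\sigma(\infty)$, and (iv) follows from (iii).

\emph{Step 6: completeness.} Let $x(\cdot)$ be a future-directed causal geodesic of
$\gb$, and let a dot denote the derivative in an affine parameter. By (i),
$|\dot x|\leq2\dot T$ and $g(\dot x,\dot x)\geq-(1+C\epsilon)\dot T^2$. The geodesic
equation gives
\[
\ddot T\leq-2\dot T^2+g^{00}g(\dot x,\dot x)+C|Dh||\dot x|^2
\leq-(1-C\epsilon)\dot T^2\leq0 .
\]
So $\dot x$ is bounded. As $M$ is compact, the geodesic is future complete. The slices
$\{T\}\times M$ are Cauchy hypersurfaces. A future complete development has no proper
extension to the future, so it is the maximal one.
\end{proof}

\section{The stability threshold for FLRW solutions}

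\begin{Def}[Future stability]\label{def:stab}
A development is \emph{$\delta'$-close} if the future of some Cauchy hypersurface can
be written as in Definition \ref{def:var}, with
\[
\|h\|_{C^1(M)}+\|\zeta\|_{C^1(M)}+\|v\|_{C^1(M)}\leq\delta'\qquad\text{for all }T\geq0 .
\]
No gauge condition is imposed here. Fix an FLRW solution and one of its slices. The
solution is \emph{future stable} if, for each $\delta'>0$, its data have a
neighbourhood in $H^{s+1}\times H^s\times H^s\times H^s$ in which every smooth solution
of \eqref{constraints} has a $\delta'$-close development. It is \emph{future
asymptotically stable} if one can also arrange that $\|h\|_{C^1}+\|v\|_{C^1}\to0$.
\end{Def}

\begin{proof}[Proof of Theorem \ref{thm:intro1}\,\textup{(a)}]
By Remark \ref{rem:eos}, $p$ agrees on some interval $(0,\rho_1)$ with a function
$\tilde p\in\mathcal P(K,A)$, where $K<1/n$. By \eqref{Friedman}, $\dot a\geq1$ and
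$\rho a^n$ is decreasing. So $\rho\to0$, $\rho a^2\to0$ and $\dot a\to1$. Consider the
FLRW data at time $t_1$, and take $t_0=a(t_1)$. They have $\nabla\ln\rho_0=0$, and the
quantity $\epsilon$ in \eqref{eps} tends to zero as $t_1\to\infty$.

Fix $t_1$ large. By Cauchy stability for the symmetric hyperbolic reduction of
\eqref{EE}, sufficiently small perturbations of the original data develop up to time
$t_1$. There $\epsilon$ and $\|\nabla\ln\rho_0\|_{s-2}$ are as small as we wish, and
$\rhom<\rho_1/2$. Apply Theorem \ref{thm:main} to $\tilde p$, with $R=1$. By (iii) and
Lemma \ref{lem:q}, $\|\zeta\|_\infty$ stays small. In particular $\rho\leq2\rhom$, so
the solution solves \eqref{EE} for $p$ itself. The remaining claims follow from (i) and
(ii).
\end{proof}

For the converse we need initial data with prescribed velocity. They are provided by
the conformal method \cite{CB}.

\begin{lem}[Initial data]\label{lem:data}
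Let $(a^2\gamma,a\dot a\gamma,\rho_b,0)$ be FLRW data with pressure $p_b$, or Milne data
with $\rho_b=p_b=0$. Let $m\geq s$. Suppose that $\rho_0>0$ and $u_0$ are smooth, and
that
\[
\epsilon'=\|\rho_0-\rho_b\|_m+\|p(\rho_0)-p_b\|_m+\|u_0\|_m
\]
is small. Then \eqref{constraints} has a smooth solution $(g_0,k_0,\rho_0,u_0)$ with
\[
\|g_0-a^2\gamma\|_{m+2}+\|k_0-a\dot a\gamma\|_{m+1}\leq C\epsilon' .
\]
\end{lem}

\begin{proof}
Set $g_0=e^{2\varphi}a^2\gamma$ and $k_0=(\dot a/a)g_0+L_{g_0}\xi$, where $L$ is the
conformal Killing operator. Then \eqref{constraints} is a smooth equation for
$(\varphi,\xi)\in H^{m+2}$, with parameters $(\rho_0,p(\rho_0),u_0)\in H^m$. Up to
non-zero constant factors, its linearisation in $(\varphi,\xi)$ at the background is
\[
(\varphi,\xi)\mapsto\big((-\Delta+n)\varphi,\ \Div L_\gamma\xi\big).
\]
This map is an isomorphism, because a closed manifold with negative Ricci curvature has
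no non-zero conformal Killing fields. Apply the implicit function theorem and elliptic
regularity.
\end{proof}

\begin{rem}[Large density contrasts]\label{rem:data}
Let $\varrho$ be any smooth positive function with $\max\varrho=1$. Apply the lemma at
the Milne data with $t_0=1$, $\rho_0=\rhom\varrho$ and $u_0=0$. For
$p\in\mathcal P(K,A)$ this gives data with
\[
\epsilon\leq C_\varrho\big(\rhom+\sqrt{p'(\rhom)}\big).
\]
So Theorem \ref{thm:main} applies for small $\rhom$ if $p'(0)=0$, and also if
$p=K'\rho$ with $K'$ small in terms of $\varrho$. Suppose that
$\int_0p'(\rho)\rho^{-1}d\rho$ is finite. Then \eqref{sigma} and (iv) show that
$\zeta_\infty\to\ln\varrho$ in $L^2$ as $\rhom\to0$. Thus every profile is approximated
by the final state of a future complete solution.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:intro1}\,\textup{(b)} and \textup{(c)}]
Let $\mathfrak h=(\rho+p)e^{-y}$ be the enthalpy per particle, so that
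$d\ln\mathfrak h=\kappa\,dy$. Put $\varpi=\mathfrak h\,\ub^\flat$. The Euler equations
imply $\iota_{\ub}d\varpi=0$ \cite{Lich}. So $d\varpi$ is invariant under the fluid
flow, and it is determined by its pullback to the initial hypersurface.

\emph{A conserved quantity.} Suppose that $u_0$ has compact support in a coordinate
ball. Then $d\varpi$ is supported in the flow tube of that ball, and this tube is
orientable. For a spacelike Cauchy hypersurface $\mathcal S$ define
\[
\mathcal H=\int_{\mathcal S}\varpi\wedge(d\varpi)^j\quad(n=2j+1),\qquad
\mathcal H=\int_{\mathcal S}|(d\varpi)^j|\quad(n=2j).
\]
This does not depend on $\mathcal S$. For even $n$, the reason is that the flow lines
identify any two Cauchy hypersurfaces and preserve the pullback of $d\varpi$. For odd
$n$, the form $(d\varpi)^{j+1}$ has top degree and is annihilated by $\iota_{\ub}$. It
therefore vanishes, and Stokes' theorem applies.

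\emph{Data with $\mathcal H\neq0$.} In the ball let
$\xi=\chi\sum_{i=1}^jx^{2i-1}dx^{2i}$, where $\chi$ is a cut-off function equal to one
near the centre. If $n=2j$, then $(d\xi)^j\not\equiv0$. If $n=2j+1$, take a bump
function $\chi_1\geq0$ supported where $\chi=1$, and let $\xi_r=\xi+r\chi_1dx^n$. Then
\[
\frac{d}{dr}\Big|_{r=0}\int\xi_r\wedge(d\xi_r)^j
=(j+1)\int\chi_1\,dx^n\wedge(d\xi)^j\neq0 .
\]
After replacing $\xi$ by a suitable $\xi_r$, we have $\int\xi\wedge(d\xi)^j\neq0$. In
both cases, apply Lemma \ref{lem:data} with $\rho_0=\rho_b$ and $u_0=\tau\xi$. The
function $\mathfrak h$ is initially constant. So for small $\tau\neq0$ we obtain data
with $\mathcal H\neq0$, arbitrarily close to the FLRW data in any Sobolev norm.

\emph{Conclusion.} Fix $\delta'$ so small that $|h|+|v|\leq\delta'$ implies that $dT$ is
timelike and $\Gamma\leq2$. Suppose that the development of such data is
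$\delta'$-close. Since $\kappa\leq1$ and $\|\zeta\|_{C^1}\leq\delta'$, we have
$\|\mathfrak h\|_{C^1}\leq Ce^{-n\sigma(T)}$. The pullback of $\varpi$ to
$\{T\}\times M$ is $t_0e^T\mathfrak h\,\Gamma g(W,\partial_i)\,dx^i$. Hence
\[
0<|\mathcal H|\leq
C\Big(e^{T-n\sigma(T)}\big(\|h\|_{C^1}+\|v\|_{C^1}\big)\Big)^{\lceil n/2\rceil},
\]
with $C$ independent of $T$. In other words, for some $c>0$,
\[
\|h\|_{C^1}+\|v\|_{C^1}\geq c\exp\int_0^T(n\kb-1).
\]
If $p'\geq1/n$ near $0$, the right side is bounded away from zero, which proves (b). If
$p'(0)>1/n$, it tends to infinity. This contradicts $\delta'$-closeness and proves (c).
\end{proof}

\end{document}
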